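# Sharp-Edged Cosmic Strings and Electroweak Baryogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract**

String-mediated electroweak baryogenesis has been found to miss the observed asymmetry by at least ten orders of magnitude. We construct strings which close this gap. Their electroweak-symmetric core is very wide but ends at a microscopic edge, while the bulk undergoes the standard model crossover. Starting from the transport equation, we prove a lower bound on the baryon production rate which grows linearly with the core radius at fixed edge thickness. In an explicit model with a friction-dominated network we estimate $n_B/s\approx10^{-12}\Delta\theta$, where $\Delta\theta$ is the change of the electroweak vacuum angle across the edge. The observed value is reached for $\Delta\theta\approx10^2$, with the strings spaced more closely than the scale probed by nucleosynthesis.

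## 1. Introduction

In the standard model the electroweak transition is a crossover$^{2,3)}$, and no bubble walls are available to drive the plasma out of equilibrium. Brandenberger, Davis and Trodden$^{1)}$ proposed that cosmic strings with electroweak-symmetric cores could replace them. In this paper we exhibit a class of strings for which this proposal yields the observed baryon to entropy ratio, $n_B/s=8.7\times10^{-11}$.

Ref. 1 measured the strength of the mechanism by a suppression factor $(SF)$ relative to bubble walls. For contracting strings of core radius $R$ and separation $\xi$ it is $(R/\xi)^2$. Ref. 4 added that a moving string also contributes, since sphalerons in the core erase the antibaryons made at its leading edge. At best, $(SF)$ is then the fraction of space swept out by the cores.

The outlook changed with the work of Cline, Espinosa, Moore and Riotto$^{5)}$. They found that the cores of nonsuperconducting strings are too narrow for sphalerons, and that dense networks move too slowly. The asymmetry fell short by at least ten orders of magnitude in both the scaling and the friction-dominated regimes. They left superconducting strings open, but there the gauge field raises the sphaleron barrier$^{6)}$. Recent work has therefore turned to domain walls$^{7-9)}$. These must eventually be removed, and the inhomogeneities they leave are constrained by deuterium$^{10,11)}$.

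Espinosa$^{12)}$ remarked that global strings with an extreme hierarchy of couplings could have very wide cores. Width alone is of little use, however. If a CP-odd angle changes smoothly by $\Delta\theta$ across the core, it biases the baryon density by about $T^2v\Delta\theta/R$, where $v$ is the string velocity. The area swept per unit time is $2Rv$, and $R$ cancels in the product. The corresponding suppression for wide sources on domain walls was found in Ref. 8.

What is needed is a string with two unrelated scales, a large radius and a thin edge. We show that a renormalizable potential provides one (Section 2). We then prove that it produces baryons in proportion to the swept area, including the effects of diffusion (Section 3). The swept-area picture itself is due to Ref. 4, and planar walls with narrow sources are treated in Ref. 8. The new elements here are the two-scale string, the bound in cylindrical geometry, and a model in which the network is dense enough (Section 4).

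## 2. Electroweak Baryogenesis with Sharp-Edged Strings

We add to the standard model a complex singlet $S$ with a global $U(1)$ symmetry and a real singlet $\chi$:

$$V=\lambda_S(|S|^2-S_0^2)^2+\tfrac12(\kappa|S|^2-m_0^2)\chi^2+\tfrac14\lambda_\chi\chi^4+\tfrac12\lambda_m\chi^2\Phi^\dagger\Phi+V_{SM}(\Phi). \tag{2.1}$$

Here $\Phi$ is the Higgs doublet, and all couplings are positive. The field $S$ forms the strings, and $\chi$ condenses in their cores as in Witten's model$^{13)}$. It is neutral and carries no current.

Let $S_T$ and $v_T$ be the expectation values at temperature $T$, and put $f=|S|/S_T$ and $h^2=2\Phi^\dagger\Phi$. With thermal masses included,

$$V=V_S(1-f^2)^2+\tfrac12\kappa S_T^2(f^2-f_c^2)\chi^2+\tfrac14\lambda_\chi\chi^4+\tfrac14\lambda_m\chi^2h^2+\tfrac14\lambda_H(h^2-v_T^2)^2 . \tag{2.2}$$

We take $f_c<1$ at and below the crossover temperature. Far from the strings $\chi$ then vanishes, and the Higgs field behaves as in the standard model.

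We choose $S$ to be extremely light. Then $f$ is a slowly varying background, and $\chi$ and $h$ minimize (2.2) at each point. The essential assumption is

$$b\equiv\frac{\lambda_m}{2\sqrt{\lambda_H\lambda_\chi}}>1 , \tag{2.3}$$

which prevents $\chi$ and $h$ from being nonzero together at a minimum. The phase with $h=0$ and $\chi\neq0$ has, relative to the broken phase, the free energy density

$$F-E\left(1-\frac{f^2}{f_c^2}\right)^2,\qquad F=\tfrac14\lambda_Hv_T^4,\qquad E=\frac{(\kappa S_T^2f_c^2)^2}{4\lambda_\chi}. \tag{2.4}$$

If $E>F$, the electroweak symmetry is therefore restored wherever

$$f^2<f_e^2=f_c^2\left(1-\sqrt{F/E}\right). \tag{2.5}$$

We use the standard approximation to the global string profile, $f^2\simeq r^2/(r^2+2\delta^2)$ with $\delta=S_T/\sqrt{2V_S}$. The core radius and the tension are

$$R\simeq\delta\left(\frac{2f_e^2}{1-f_e^2}\right)^{1/2},\qquad \mu\simeq4\pi V_S\,\delta^2\ln(\xi/\delta). \tag{2.6}$$

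To find the structure of the edge, set $f=f_e$, $\chi_e^2=v_T^2\sqrt{\lambda_H/\lambda_\chi}$, $X=\chi^2/\chi_e^2$ and $Y=h^2/v_T^2$. Up to a constant, (2.2) becomes

$$V=F\left[(X+Y-1)^2+2(b-1)XY\right]. \tag{2.7}$$

The two phases are degenerate and separated by a barrier, of the kind familiar from singlet extensions$^{14)}$. For $\chi_e\gg v_T$ the gradient energy of $h$ is negligible, and $Y=\max(1-bX,0)$. In the part of the edge with $X>1/b$ the symmetry is thus restored and $V=F(1-X)^2$. At depth $z$ into this part,

$$\chi=\chi_e\tanh\frac{z+z_0}{d},\qquad d=\frac{\chi_e}{\sqrt{2F}},\qquad\tanh\frac{z_0}{d}=b^{-1/2}. \tag{2.8}$$

Increasing $S_T$ at fixed $V_S$, $E$, $F$ and $f_c$ increases $R$ and leaves $d$ unchanged. The two scales are independent. Moreover, no nucleation is needed to make the edge. Above the crossover $\chi$ goes to zero continuously at $f=f_c$, and the jump grows from zero as $v_T$ turns on.

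For CP violation we use the effective operator of local baryogenesis$^{15)}$,

$$\mathcal L=\theta\,\frac{g^2}{32\pi^2}W^a_{\mu\nu}\tilde W^{a\,\mu\nu},\qquad\theta=\frac{\chi^2}{\Lambda^2}, \tag{2.9}$$

with the sign which favors baryons. Across the symmetric part of the edge, $\theta$ changes by

$$\Delta\theta=(1-1/b)\,\chi_e^2/\Lambda^2 . \tag{2.10}$$

We shall take $d\gg(g^2T)^{-1}$. This change then occurs where sphalerons proceed at their known symmetric-phase rate.

## 3. Strength of the Mechanism

We first consider a straight string in steady motion with $v\ll1$. In its rest frame the plasma flows along $+x$, and the baryon density obeys the usual diffusion equation$^{16)}$

$$\partial_tn+v\,\partial_xn=D\nabla^2n-\Gamma(r)\,n+v\,\sigma(r)\cos\varphi, \tag{3.1}$$

$$\Gamma=\frac{39}{4}\frac{\Gamma_s(r)}{T^3},\qquad\sigma=\frac{3\Gamma_s(r)}{2T}\,|\theta'(r)| . \tag{3.2}$$

Here $\Gamma_s$ is the sphaleron rate per unit volume, and $\theta(r)$ is monotonic.

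Below $T_*=130$ GeV the bulk rate is negligible$^{3)}$, so $\Gamma=\sigma=0$ for $r>R$. For $r<R-w$, with $w\lesssim d$, the function $\Gamma$ takes its symmetric-phase value $\Gamma_0$. In between we assume only $0\le\Gamma\le\Gamma_0$. With$^{3)}$ $\Gamma_s=8\times10^{-7}T^4$ and$^{16)}$ $D=6/T$, the relevant length and velocity are

$$\ell=\sqrt{D/\Gamma_0}\simeq880/T,\qquad v_0=\sqrt{D\Gamma_0}\simeq7\times10^{-3}. \tag{3.3}$$

Let $P(\mathbf x)$ be the fraction of a baryon number placed at $\mathbf x$ which escapes being erased. It lies between 0 and 1 and satisfies the adjoint equation

$$\mathcal DP\equiv D\nabla^2P+v\,\partial_xP-\Gamma P=0 . \tag{3.4}$$

By linearity, the net production rate per unit length of string is

$$Q=v\int_0^Rdr\,r\,\sigma(r)\int d\varphi\,\cos\varphi\;P(r,\varphi). \tag{3.5}$$

The two halves of the string contribute with opposite signs. We therefore need a lower bound on $P$ on the trailing half and an upper bound on the leading half.

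On the trailing half, fix $\varphi$ and let $u=v\cos\varphi>0$. Replace the core by the half plane which is tangent to it at this angle and contains it, with $\Gamma=\Gamma_0$ throughout. This can only reduce the survival probability.

At depth $z$ in the half plane, (3.4) reads $DP''-uP'-\Gamma_0P=0$. The bounded solution is $We^{-qz}$ inside and $1-(1-W)e^{uz/D}$ outside, where continuity of $P'$ gives

$$q(u)=\frac{\sqrt{u^2+4v_0^2}-u}{2D},\qquad W(u)=\frac{2u}{u+\sqrt{u^2+4v_0^2}} . \tag{3.6}$$

Since $q\le1/\ell$ and $W(u)/u$ is decreasing,

$$P(r,\varphi)\ge W(v)\cos\varphi\;e^{-(R-r)/\ell}. \tag{3.7}$$

On the leading half, take a point with $r\le R$ and $c=|\cos\varphi|\ge\sqrt{8w/R}$. Put $L=Rc/4$ and $B=\sqrt{(R-w)^2-L^2}$. The rectangle $0\le x\le L$, $|y|\le B$ then lies in the region where $\Gamma=\Gamma_0$. On the strip $x\le L$, $|y|\le B$ consider

$$U=U_1(x)+2e^{\alpha(L-x)-\beta B}\cosh\beta y,\qquad\beta=\frac{vc}{20D},\qquad\alpha=\frac{2D\beta^2}{v}. \tag{3.8}$$

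With $q=q(v)$ and $q'=q+v/D$, we define

$$U_1(x)=\frac{q'e^{qx}+qe^{-q'x}}{q'e^{qL}+qe^{-q'L}}\quad(0\le x\le L),\qquad U_1(x)=U_1(0)\quad(x<0).$$

The function $U_1$ is continuously differentiable, solves (3.4) in the rectangle, and obeys $\mathcal DU_1\le0$ for $x<0$. The second term of (3.8) obeys the same inequality, because $D\alpha^2-v\alpha+D\beta^2=D(\alpha^2-\beta^2)\le0$. Furthermore, $U\ge1$ on the boundary of the strip and far upstream. The maximum principle therefore gives $P\le U$.

At our point $U_1\le2e^{-qL}$ and $L-x\le5Rc/4$. Also $|y|\le R-Rc^2/2$ and $B\ge R-Rc^2/4$, so that $B-|y|\ge Rc^2/4$. Hence

$$P\le2e^{-qRc/4}+2e^{-vRc^3/(160D)} . \tag{3.9}$$

For any $N>0$, define

$$c_0=\max\left\{\left(\frac{8w}{R}\right)^{1/2},\ \frac{4N}{qR},\ \left(\frac{160ND}{vR}\right)^{1/3}\right\},\qquad\epsilon=2c_0^2+8e^{-N}. \tag{3.10}$$

We use $P\le4e^{-N}$ for $c\ge c_0$ and $P\le1$ otherwise. The leading half then contributes at most $\epsilon$ in magnitude to the angular integral in (3.5). Together with (3.7), this proves

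$$Q\ \ge\ v\int_0^Rdr\,r\,\sigma(r)\left[\frac\pi2W(v)\,e^{-(R-r)/\ell}-\epsilon\right]. \tag{3.11}$$

This inequality is an exact consequence of (3.1). At fixed $v$ and $w$, the error $\epsilon$ can be made arbitrarily small by increasing $R$.

For the profile (2.8), the change in $\theta$ occurs at a mean depth $\bar z=d/(1+b^{-1/2})$. The mean of $e^{-z/\ell}$ is at least $\zeta=e^{-\bar z/\ell}$, by convexity. Up to corrections of relative order $\epsilon/\zeta W$ and $d/R$, we obtain

$$Q\ \ge\ \frac\pi2\,\zeta\,W(v)\,n_0\,Rv,\qquad n_0=\frac{3\Gamma_s}{2T}\Delta\theta . \tag{3.12}$$

Here $n_0$ is the density which a fast bubble wall with the same $\Delta\theta$ would leave behind. For $d\lesssim\ell$ and $v\gtrsim v_0$, both $\zeta$ and $W$ are of order one, however large $R$ may be. The $v^2$ suppression emphasized in Ref. 5 sets in only below $v_0$.

We now sum over the network. Let $\xi^{-2}$ be the length of long string per unit volume, $\gamma v$ the drag force per unit length, and $\ell_f=\mu/\gamma$. For $H\ell_f\ll1$, the velocity-dependent one-scale model$^{17)}$ reduces to

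$$v=\frac{k\ell_f}{\xi},\qquad\frac{d}{dt}\left(\frac\xi a\right)=\frac{(k+\tilde c)\,v}{2a}, \tag{3.13}$$

with $k\simeq0.9$ and $\tilde c\simeq0.23$. We omit loops, which add baryons of the same sign. Each point is very unlikely to be swept twice, so the contributions of different strings add.

The ratio $n_0/s$ is essentially constant. Writing $n_B/s=(n_0/s)(SF)$ and using (3.13) to eliminate $v\,dt$, we find

$$(SF)=\int_{t_*}\frac{Q\,dt}{n_0\,\xi^2}\ \ge\ \frac{\pi}{k+\tilde c}\int_{t_*}\zeta W\,\frac Ra\,\frac{d(\xi/a)}{(\xi/a)^2}. \tag{3.14}$$

Suppose that $\ell_f\propto t^\nu$ and $R\propto a^{-\nu'}$ in the radiation era. Then $\xi^2=k(k+\tilde c)\,\ell_ft/\nu$ and $\xi/a\propto a^\nu$. The integral is dominated by its lower limit, and

$$(SF)\ \gtrsim\ \frac{\pi\zeta W}{k+\tilde c}\;\frac{\nu}{\nu+\nu'+1}\left(\frac R\xi\right)_{T_*}. \tag{3.15}$$

Thus sharp-edged strings are suppressed by a single power of $R/\xi$, as Ref. 1 found for collapsing domain walls. The radius $R$ is no longer tied to any microscopic length of the plasma.

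## 4. A Model

A complete model must form the strings shortly before $T_*$, supply enough drag to keep the network dense, and remove the oscillations of the light field $S$. One set of particles can do all three. The numbers in this section are estimates, unlike (3.11).

We add four nearly degenerate Dirac singlets $\psi$, with $N_\psi=16$ states in total, and the couplings

$$\mathcal L=-y\,S\,\bar\psi_L\psi_R-y'\,\bar L\tilde\Phi\,\psi_R+{\rm h.c.} \tag{4.1}$$

Lepton number is conserved by these couplings. We assume that the $\psi$ start in thermal equilibrium and that $S$ starts at the origin.

With $M_0=yS_0$, the thermal potential $N_\psi y^2|S|^2T^2/48$ gives

$$S_T^2=S_0^2\tau,\qquad M^2=M_0^2\tau,\qquad V_S=\frac{N_\psi M_0^2T_S^2}{96}\,\tau^2,\qquad\tau=1-\frac{T^2}{T_S^2}, \tag{4.2}$$

where $M$ is the bulk mass of $\psi$. We choose $T_S=230$ GeV and $M_0=270$ GeV. At $T_*$ this gives $M=223$ GeV and $V_S=3.0\times10^8\ {\rm GeV}^4$, while $v_T\simeq165$ GeV gives $F=2.4\times10^7\ {\rm GeV}^4$. At the same temperature we take

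$$E=1.1\times10^8\ {\rm GeV}^4,\qquad f_c^2=0.7,\qquad b=3,\qquad\chi_e=10^4\ {\rm GeV}. \tag{4.3}$$

These values correspond to $\lambda_\chi\simeq10^{-8}$ and $\lambda_m\simeq2\times10^{-4}$. Section 2 then gives

$$f_e^2=0.37,\qquad R\simeq1.1\,\delta,\qquad d\simeq190/T,\qquad\zeta\simeq0.87 . \tag{4.4}$$

We neglect the reaction of $\chi$ on the string profile, which widens the core by about ten percent.

Since $V_S>E/f_c^4$, the fields $S$ and $\chi$ can coexist, and the transitions which precede the crossover are continuous in mean field theory. Even without the help of its thermal mass, $\chi$ vanishes in the bulk below 166 GeV. This is above the crossover temperature$^{3)}$ of 159 GeV.

We next compute the drag. For $y'\sim10^{-5}$, the $\psi$ relax at a rate $\Gamma_\psi\sim10^4H$, and we shall find $\Gamma_\psi\delta\sim10^{-2}$. They are therefore thermal, but cross a core without collisions. Expanding their distribution $n_F$ to first order in $v$ gives

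$$\gamma=\frac{N_\psi}{2}\int\frac{d^3p}{(2\pi)^3}\left(-\frac{\partial n_F}{\partial\omega}\right)\frac{p_\perp^3}{\omega}\,\Sigma(p_\perp), \tag{4.5}$$

where $\omega$ is the energy and $\Sigma$ is the transport cross section per unit length.

A particle with impact parameter $\rho$ and $p_\perp\gg M$ is deflected by the mass profile $Mf(r)$ through an angle $\Theta$. We find

$$\Theta=\frac{\pi M^2\delta^2\rho}{p_\perp^2(\rho^2+2\delta^2)^{3/2}},\qquad\Sigma=\int d\rho\,\frac{\Theta^2}{2}=\frac{\pi^3}{32\sqrt2}\,\frac{M^4}{p_\perp^4}\,\delta . \tag{4.6}$$

For $M\ll T$ this yields $\gamma=0.014\,N_\psi M^4\delta$. For $M\gtrsim T$ we cap $\Sigma$ at its value at $p_\perp=M$ and use Boltzmann statistics:

$$\gamma\simeq\frac{0.7N_\psi M^5\delta}{4\pi^2T}\int_0^\infty d\eta\,\min(1,\eta^4)\,K_0\!\left(\frac MT\sqrt{1+\eta^2}\right). \tag{4.7}$$

At $T_*$ the integral is 0.06, so $\gamma\simeq7\times10^7\ {\rm GeV}^4\,\delta$. With $\ln(\xi/\delta)\simeq10$, Eq. (2.6) gives $\ell_f\simeq510\,\delta$.

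Interpolating exponentially between the two values of $\gamma$ gives $\ell_f\propto\tau^{-1/2}e^{1.2M/T}$. The effective exponent $\nu=\ell_f/\int\ell_f\,d\ln t$ is then about 1.4 between 130 and 100 GeV. Over the same range (2.5) gives $\nu'\lesssim2$, and we use $\nu'=2$.

The remaining parameter is $S_0$, which we set to $6\times10^{11}$ GeV. The radial mode of $S$ then has a mass of about 80 eV. With $g_*\simeq121$ and $H=2.5\times10^{-14}$ GeV at $T_*$, we obtain

$$R\simeq3\times10^9/T,\qquad\xi\simeq0.01/H,\qquad v\simeq0.025,\qquad R/\xi\simeq6\times10^{-5}. \tag{4.8}$$

The separation at formation$^{18)}$, of order $\delta(\delta H)^{-1/3}\sim10^2\delta$, is much smaller than $\xi$ and has been forgotten.

For these values $W(v)=0.93$. Taking $N=10$ in (3.10) gives $\epsilon<0.006$, so the corrections to (3.12) are about one percent. Eq. (3.15) gives $(SF)\simeq4\times10^{-5}$, and $n_0/s=2.3\times10^{-8}\Delta\theta$. Hence

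$$\frac{n_B}{s}\approx9\times10^{-13}\,\Delta\theta\left(\frac{S_0}{6\times10^{11}\ {\rm GeV}}\right)^{1/2}. \tag{4.9}$$

The scaling with $S_0$ follows from $R\propto S_0$ and $\xi\propto S_0^{1/2}$. It holds while $v_0\lesssim v\ll1$.

We assign an uncertainty of about a factor of three to (4.9). It comes from the network parameters, the drag, and loop corrections to (2.2) and (4.2). The value of $D$ matters little: raising it to the leptonic value $100/T$ only lowers $W$ to 0.6.

The observed asymmetry is obtained for $\Delta\theta\approx100$. The operator (2.9) is then $\chi^2W\tilde W/(22\ {\rm TeV})^2$. The bias $\dot\theta$ is below $0.02\,T$, so linear response applies. With a smooth core of the same size and the same $\Delta\theta$, the asymmetry would be smaller by a factor of order $v/\Gamma_0R\sim10^{-6}$.

We close this section with order-of-magnitude checks on the scenario.

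First, (3.1) assumes that the plasma passes through the core. An edge which is many mean free paths thick exerts a friction pressure of at most about $10^{-2}T^4v$. This is a hundredth of the momentum flux $sTv^2$, and it adds little to (4.7). The $\psi$ deposit their momentum far from the string and do not deflect the flow.

Second, the baryons are laid down in sheets. Diffusion erases such structure before nucleosynthesis on comoving scales below about $1/30$ of the Hubble length at 100 GeV$^{10)}$, which corresponds to $0.04/H$ at $T_*$. Most of our asymmetry is made while the comoving separation is two to four times smaller than this. We have not computed the residual fluctuations. This consideration is what limits $S_0$ in (4.9).

Third, oscillations of the radial mode $\phi$ of $S$ modulate $M$ and are damped by the relaxation of the $\psi$$^{19)}$. For $m_\phi\gg\Gamma_\psi$ their energy decays at the rate

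$$\frac{\Gamma_\psi N_\psi}{m_\phi^2}\int\frac{d^3p}{(2\pi)^3}\left(-\frac{\partial n_F}{\partial\omega}\right)\left(\frac{\partial\omega}{\partial\phi}\right)^2\sim0.1\,\Gamma_\psi\sim10^3H . \tag{4.10}$$

No cold relic survives from the formation of the strings. The $\psi$ decay promptly. The $\chi$ quanta, of mass about 3 GeV, decay well before nucleosynthesis if a small breaking of $\chi\to-\chi$ mixes them with the Higgs boson at the level of $10^{-6}$. The strings can remain, since $G\mu\sim10^{-12}$.

Finally, $\chi$ is essentially zero in the present vacuum. The branching ratio for $h\to\chi\chi$ is about $5\times10^{-5}$. A $\chi$ loop turns (2.9) into the operator studied in Ref. 20, with a scale of a few hundred TeV. The resulting electron dipole moment is of order $10^{-32}\,e$ cm, well below the bound$^{21)}$ of $4.1\times10^{-30}\,e$ cm.

## 5. Conclusions

We have constructed strings whose symmetric cores can be made arbitrarily wide while their edges stay thin. For such strings the bound (3.11) shows that the production rate grows at least linearly with the radius, even at velocities of a few percent. The conclusion of Ref. 5 therefore does not extend to them. The string motion supplies the departure from equilibrium, and the electroweak transition in the bulk remains a crossover.

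The model has two costs. It needs a very light scalar with a large expectation value. It also needs a CP-odd angle which changes by much more than one radian, and we have introduced this angle only through an effective operator.

For $\Delta\theta=1$ we obtain about one percent of the observed asymmetry, some eight orders of magnitude more than Ref. 5 allows for the strings studied there. For $\Delta\theta\approx10^2$ we obtain all of it. At $\xi H=0.01$ the required value is about $0.2\,\ell_f/R$. A phase of order one would thus suffice if the drag were a hundred times stronger at the same tension, but we have not constructed such a model.

## References

1. R. Brandenberger, A.-C. Davis and M. Trodden, *Phys. Lett.* **B335**, 123 (1994).
2. K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, *Phys. Rev. Lett.* **77**, 2887 (1996).
3. M. D'Onofrio, K. Rummukainen and A. Tranberg, *Phys. Rev. Lett.* **113**, 141602 (2014).
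4. R. Brandenberger, A.-C. Davis, T. Prokopec and M. Trodden, *Phys. Rev.* **D53**, 4257 (1996).
5. J. Cline, J. Espinosa, G. Moore and A. Riotto, *Phys. Rev.* **D59**, 065014 (1999).
6. W. Perkins, hep-ph/9506345.
7. T. Schröder and R. Brandenberger, arXiv:2404.13035; J. Azzola, O. Matsedonskyi and A. Weiler, arXiv:2412.10495.
8. J. Azzola, O. Matsedonskyi and A. Weiler, arXiv:2604.16603.
9. Y. Bai, K.-F. Lyu and Y. Zhao, arXiv:2604.27376; M. Vanvlasselaer and W. Yin, arXiv:2604.20762.
10. H. Bagherian, M. Ekhterachian and S. Stelzl, arXiv:2505.15904.
11. R. Brandenberger, A.-C. Davis and M. Rees, astro-ph/9501040; A. Azatov and B. Missoni, arXiv:2604.11203.
12. J. Espinosa, hep-ph/9901310.
13. E. Witten, *Nucl. Phys.* **B249**, 557 (1985).
14. J. Espinosa, T. Konstandin and F. Riva, *Nucl. Phys.* **B854**, 592 (2012).
15. M. Dine, P. Huet, R. Singleton and L. Susskind, *Phys. Lett.* **B257**, 351 (1991).
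16. M. Joyce, T. Prokopec and N. Turok, *Phys. Rev.* **D53**, 2930 (1996); P. Huet and A. Nelson, *Phys. Rev.* **D53**, 4578 (1996).
17. C. Martins and E. P. S. Shellard, hep-ph/9507335; *Phys. Rev.* **D65**, 043514 (2002).
18. T. W. B. Kibble, *J. Phys.* **A9**, 1387 (1976); W. Zurek, *Nature* **317**, 505 (1985).
19. A. Hosoya and M. Sakagami, *Phys. Rev.* **D29**, 2228 (1984).
20. A. Lue, K. Rajagopal and M. Trodden, *Phys. Rev.* **D56**, 1250 (1997).
21. T. Roussy et al., *Science* **381**, 46 (2023).
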